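\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Setting}[Theorem]{Setting}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\h}{{\sf h}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ddt}{\frac{\d}{\d t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\HS}{{\sf HS}}
\newcommand{\Hess}[1]{{\rm Hess}(#1)}
\newcommand{\Test}{{\rm Test}(\X)}
\newcommand{\probt}{\mathscr P_2(\X)}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\supp}{\operatorname{supp}}

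\title{A short proof of the second order differentiation formula\\ on $\RCD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the second order differentiation formula of Gigli and Tamanini for $H^{2,2}$ functions along $W_2$-geodesics. It requires neither compactness nor an upper bound on the dimension, and so it extends the formula to all $\RCD(K,\infty)$ spaces.

The geodesic is kept fixed and only its Kantorovich potentials are regularized, by the linear heat flow. The resulting error in the Hamilton-Jacobi equation is controlled by two facts:
\begin{itemize}
\item[-] its integral along the geodesic is at most linear in the regularization parameter,
\item[-] it is a positive supersolution of the heat equation, so that its local Fisher information is integrable in that parameter.
\end{itemize}
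\end{abstract}

\tableofcontents

\section{Introduction}

On $\RCD$ spaces (\cite{AGS14b}, \cite{AGMR15}) derivatives can be understood in two ways. Gradients and Hessians are defined almost everywhere, through Sobolev calculus (\cite{AGS14a}, \cite{Gigli18}), while the metric suggests differentiating along geodesics. To compare the two one averages over many geodesics, that is, one considers $W_2$-geodesics $(\mu_t)_{t\in[0,1]}$ such that
\begin{equation}\label{eq:good}
\mu_t\leq C\mm\quad\text{and}\quad\supp(\mu_t)\subset B\qquad\forall t\in[0,1]
\end{equation}
for some constant $C$ and some bounded set $B$. Any two probability measures with bounded densities and supports are joined by exactly one geodesic, and it satisfies \eqref{eq:good} (\cite{Rajala12}, \cite{RS14}).

Let us say that a locally Lipschitz function $\phi$ is a \emph{potential at time $t$} if $-(r-t)\phi$ is a Kantorovich potential from $\mu_t$ to $\mu_r$ for some $r\in[0,1]\setminus\{t\}$. At first order the comparison is due to Gigli (\cite[Section 5]{Gigli13}, see also \cite{GigliNotes}); the identity \eqref{eq:speed} is the metric Brenier theorem \cite[Theorem 10.3]{AGS14a}.

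\begin{Theorem}[First order differentiation formula]\label{thm:first}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space, $(\mu_t)$ a $W_2$-geodesic satisfying \eqref{eq:good} and, for each $t\in[0,1]$, let $\phi_t$ be a potential at time $t$. Then $\nabla\phi_t$ is $\mu_t$-a.e.\ independent of the choice of $\phi_t$ and
\begin{equation}\label{eq:speed}
\int|\nabla\phi_t|^2\,\d\mu_t=W_2^2(\mu_0,\mu_1)\qquad\forall t\in[0,1].
\end{equation}
Moreover, for $g\in W^{1,2}(\X)$ the function $t\mapsto\int g\,\d\mu_t$ is in $C^1([0,1])$, with
\begin{equation}\label{eq:first}
\ddt\int g\,\d\mu_t=\int\la\nabla g,\nabla\phi_t\ra\,\d\mu_t\qquad\forall t\in[0,1].
\end{equation}
\end{Theorem}

The purpose of this note is to prove the corresponding statement at second order.

\begin{Theorem}[Second order differentiation formula]\label{thm:main}
Under the assumptions of Theorem \ref{thm:first}, for every $f\in H^{2,2}(\X)$ the function $t\mapsto\int f\,\d\mu_t$ is in $C^2([0,1])$, with
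\begin{equation}\label{eq:second}
\frac{\d^2}{\d t^2}\int f\,\d\mu_t=\int\Hess f(\nabla\phi_t,\nabla\phi_t)\,\d\mu_t\qquad\forall t\in[0,1].
\end{equation}
\end{Theorem}

The formula is due to Gigli and Tamanini, who obtained it on $\RCD^*(K,N)$ spaces with $N<\infty$, first in the compact case \cite{GT17} and then in general \cite{GT21}. Such spaces are $\RCD(K,\infty)$, and on a compact space every Kantorovich potential is Lipschitz, so Theorem \ref{thm:main} contains the main theorem of \cite{GT17} in full. To our knowledge the case $N=\infty$ is new.

The proof in \cite{GT17}, \cite{GT21} approximates the geodesic by entropic interpolations. It goes through the solution of the Schr\"odinger problem, Gaussian bounds for the heat kernel, the inequalities of Hamilton and Li-Yau, the second derivative of the entropy along the interpolations, and the identification of their limit by means of regular Lagrangian flows. None of these is needed below. A different link between Hessians and geodesics is obtained by changing the reference measure, see \cite{Ketterer15}, \cite{Han18} and the recent \cite{OAI26}. There a one-sided bound on the Hessian is turned into a convexity inequality, whereas in \eqref{eq:second} the Hessian is only in $L^2$.

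\bigskip

Here is the idea of our argument, for $K=0$. Choose the potentials $\phi_t$ by the Hopf-Lax formula, so that $\partial_t\phi_t+\frac12|\nabla\phi_t|^2\leq0$, and let $u^s_t:=\h_s\phi_t$, where $(\h_s)$ is the heat flow. By the Bakry-\'Emery estimate $u^s_t$ is again a subsolution:
\[
\partial_tu^s_t+\tfrac12|\nabla u^s_t|^2=-R^s_t,\qquad R^s_t\geq0.
\]
We call $R^s_t$ the \emph{defect}. The function $u^s_t$ is regular enough for the Leibniz rule, which gives
\[
\ddt\int\la\nabla f,\nabla u^s_t\ra\,\d\mu_t=\int\Big(\Hess f(\nabla u^s_t,\nabla\phi_t)+\Hess{u^s_t}(\nabla f,\nabla\phi_t-\nabla u^s_t)-\la\nabla f,\nabla R^s_t\ra\Big)\,\d\mu_t.
\]
We have to get rid of the last two terms as $s\downarrow0$. For $0<a<b<1$ we prove the following bounds.
\begin{itemize}
\item[-]\underline{First order} (Proposition \ref{pro:D}):
\[
D(s):=\int_a^b\!\!\int\Big(\tfrac12|\nabla\phi_t-\nabla u^s_t|^2+R^s_t\Big)\,\d\mu_t\,\d t=O(s).
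\]
Indeed $D(s)$ is a boundary term, which the evolution variational inequality for the heat flow controls. Here it is essential that $(\mu_t)$ is a geodesic.
\item[-]\underline{Second order} (Proposition \ref{pro:F}):
\[
F(s):=\int_a^b\!\!\int\Big(|\Hess{u^s_t}|_\HS^2+\frac{|\nabla R^s_t|^2}{R^s_t}\Big)\,\d\mu_t\,\d t\quad\text{ belongs to }L^1(0,1).
\]
The point is that, by Bochner's inequality, $s\mapsto R^s_t$ is a supersolution of the heat equation. Here only \eqref{eq:good} is used about the measures, and shocks of $\phi_t$ do no harm.
\end{itemize}
By Cauchy-Schwarz, the time integral of the two unwanted terms is at most a constant times $\sqrt{D(s)F(s)}$. Since $1/s$ is not integrable, this tends to $0$ along a sequence $s_n\downarrow0$, and \eqref{eq:second} follows. In particular, no bound on second derivatives that is uniform in $s$ is required.

Several ingredients have well known ancestors. Combining the heat flow with the Hopf-Lax formula is the basis of Kuwada's duality \cite{Kuwada10}, see also \cite{AGS15} and \cite{BGL15}. Mollifying a solution of a Hamilton-Jacobi equation and integrating the convexity defect against a minimizing measure is a device of Evans and Gomes \cite{EG01} in weak KAM theory. Testing a positive supersolution with a negative power of itself goes back to Moser \cite{Moser64}. Finally, the use of the heat flow as the mollifier in a commutator estimate on $\RCD$ spaces is due to Ambrosio and Trevisan \cite{AT14}.

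\section{Preliminaries}

Throughout, $(\X,\sfd,\mm)$ is an $\RCD(K,\infty)$ space, $K\in\R$. As usual $(\X,\sfd)$ is complete and separable and $\mm$ has full support and is finite on bounded sets. This section lists the results that we use besides Theorem \ref{thm:first}.

\subsection{Sobolev calculus on $\RCD$ spaces}

We follow the notation of \cite{Gigli18}. The {\bf heat flow} $(\h_s)_{s\geq0}$ is the self-adjoint Markov semigroup on $L^2(\X)$ generated by the Laplacian $\Delta$. By spectral calculus, for $s>0$ the operator $\h_s$ is bounded from $L^2(\X)$ to $D(\Delta)$, endowed with the graph norm, and for $g\in L^2(\X)$ the curve $s\mapsto\h_sg\in D(\Delta)$ is smooth on $(0,\infty)$ with derivative $\Delta\h_sg$. If $g\in W^{1,2}(\X)$, then $\h_sg\to g$ in $W^{1,2}(\X)$ as $s\downarrow0$,
\begin{equation}\label{eq:dissipation}
2\int_0^1\!\!\int(\Delta\h_sg)^2\,\d\mm\,\d s\leq\int|\nabla g|^2\,\d\mm,
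\end{equation}
and the {\bf Bakry-\'Emery estimate} holds (\cite{AGS14b}, \cite{AGMR15}):
\begin{equation}\label{eq:BE}
|\nabla\h_sg|^2\leq e^{-2Ks}\,\h_s(|\nabla g|^2)\qquad\mm\text{-a.e.}
\end{equation}
The space of {\bf test functions}
\[
\Test:=\big\{g\in D(\Delta)\cap L^\infty(\X)\ :\ |\nabla g|\in L^\infty(\X),\ \Delta g\in W^{1,2}(\X)\big\}
\]
contains $\h_sg$ for every $g\in L^2\cap L^\infty(\X)$ and $s>0$. For $g\in\Test$ one has $|\nabla g|^2\in W^{1,2}(\X)$, and the {\bf Bochner inequality}
\begin{equation}\label{eq:bochner}
-\frac12\int\la\nabla\zeta,\nabla|\nabla g|^2\ra\,\d\mm\geq\int\zeta\big(\la\nabla g,\nabla\Delta g\ra+K|\nabla g|^2\big)\,\d\mm
\end{equation}
holds for all non-negative $\zeta\in W^{1,2}\cap L^\infty(\X)$, see \cite[Section 3]{Savare14}.

The space $W^{2,2}(\X)$ and the {\bf Hessian}, a symmetric element of $L^2((T^*)^{\otimes2}\X)$, are introduced in \cite[Section 3.3]{Gigli18}. It is shown there that $D(\Delta)\subset W^{2,2}(\X)$, with
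\begin{equation}\label{eq:hess}
\int|\Hess g|_\HS^2\,\d\mm\leq\int\big((\Delta g)^2-K|\nabla g|^2\big)\,\d\mm\qquad\forall g\in D(\Delta),
\end{equation}
and that for $f,g\in\Test$ the function $\la\nabla f,\nabla g\ra\in W^{1,2}(\X)$ satisfies the {\bf Leibniz rule}
\begin{equation}\label{eq:leibniz}
\d\la\nabla f,\nabla g\ra=\Hess f(\nabla g,\cdot)+\Hess g(\nabla f,\cdot).
\end{equation}
The closure of $D(\Delta)$ in $W^{2,2}(\X)$ is denoted by $H^{2,2}(\X)$. Truncation followed by the heat flow shows that $\Test$ is dense in $D(\Delta)$. By \eqref{eq:hess} it is then dense in $H^{2,2}(\X)$.

\subsection{Optimal transport on $\RCD$ spaces}

Write $\varphi^c(y):=\inf_x\big(\frac12\sfd^2(x,y)-\varphi(x)\big)$. A {\bf Kantorovich potential} from $\mu$ to $\nu$ is a function $\varphi$ which is $c$-concave, i.e.\ of the form $\psi^c$, and attains equality in the general inequality $\int\varphi\,\d\mu+\int\varphi^c\,\d\nu\leq\frac12W_2^2(\mu,\nu)$. When $\mu,\nu$ have bounded supports, there is one which is Lipschitz, non-positive and boundedly supported: given any Kantorovich potential $\psi$, take
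\[
\varphi(x):=\min\Big\{0,\ \inf_{y\in\supp(\nu)}\big(\tfrac12\sfd^2(x,y)-\psi^c(y)\big)-A\Big\}
\]
with $A\in\R$ large.

For $g$ bounded and Lipschitz, the {\bf Hopf-Lax formula} is
\[
Q_0g:=g,\qquad Q_tg(x):=\inf_{y\in\X}\Big(g(y)+\frac{\sfd^2(x,y)}{2t}\Big)\quad\text{for }t>0.
\]
Put $L:=2\Lip(g)$. Then $Q_tg$ is $L$-Lipschitz and, for every $x$, the map $t\mapsto Q_tg(x)$ is $\frac12L^2$-Lipschitz with
\begin{equation}\label{eq:HJ}
\partial_tQ_tg(x)+\tfrac12\lip(Q_tg)^2(x)\leq0\qquad\text{for a.e.\ }t,
\end{equation}
see \cite[Section 3]{AGS14a}. Here $\lip$ is the local Lipschitz constant, which bounds the norm of the gradient $\mm$-a.e. Also, the triangle inequality gives
\begin{equation}\label{eq:HL}
Q_rg(y)-Q_tg(x)\leq\frac{\sfd^2(x,y)}{2(r-t)}\qquad\forall x,y\in\X,\ 0\leq t<r.
\end{equation}

Finally, let $\mu=\rho\mm$ and $\nu$ be probability measures with bounded densities and supports, and put $\h_s\mu:=(\h_s\rho)\mm$. The curve $s\mapsto\h_s\mu\in(\probt,W_2)$ is continuous on $[0,\infty)$, locally absolutely continuous on $(0,\infty)$, and satisfies the {\bf evolution variational inequality} (\cite{AGS14b}, \cite{AGMR15})
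\[
\frac{\d}{\d s}\frac12W_2^2(\h_s\mu,\nu)+\frac K2W_2^2(\h_s\mu,\nu)\leq H(\nu\,|\,\mm)-H(\h_s\mu\,|\,\mm)\qquad\text{for a.e.\ }s>0.
\]
The relative entropy $H(\,\cdot\,|\,\mm):\probt\to(-\infty,+\infty]$ is lower semicontinuous, hence bounded from below on the compact set $\{\h_s\mu:s\in[0,1]\}$. Integrating, we find a constant $C(\mu,\nu)$ such that
\begin{equation}\label{eq:EVI}
W_2^2(\h_s\mu,\nu)\leq W_2^2(\mu,\nu)+C(\mu,\nu)\,s\qquad\forall s\in[0,1].
\end{equation}

\section{Heat regularization of the potentials}

\subsection{The setting}

The following notation is in force for the rest of the paper.

\begin{Setting}\label{set}
$(\mu_t)$ is a $W_2$-geodesic satisfying \eqref{eq:good} and $W:=W_2(\mu_0,\mu_1)$. We fix a Lipschitz, non-positive, boundedly supported Kantorovich potential $\varphi$ from $\mu_0$ to $\mu_1$ and put
\[
\phi_t:=Q_t(-\varphi),\qquad L:=2\Lip(\varphi),\qquad\Lambda:=e^{|K|}L,\qquad\kappa:=1+|K|\Lambda^2,\qquad M:=\kappa+\tfrac12L^2.
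\]
Since $0\leq\phi_t\leq-\varphi$, the functions $\phi_t$ are supported in one bounded set. Thus $t\mapsto\phi_t$ is bounded in $W^{1,2}(\X)$ and Lipschitz in $L^2(\X)$. By \eqref{eq:HJ} and Fubini's theorem, for a.e.\ $t$ the $L^2$ derivative $w_t:=-\partial_t\phi_t$ exists and satisfies
\begin{equation}\label{eq:w}
\tfrac12|\nabla\phi_t|^2\leq w_t\leq\tfrac12L^2\qquad\mm\text{-a.e.}
\end{equation}
Whenever $w_t$ is involved, $t$ is understood to be such a time. For $s\in(0,1]$ we define
\[
u^s_t:=\h_s\phi_t,\qquad\qquad R^s_t:=\h_sw_t-\tfrac12|\nabla u^s_t|^2+\kappa s.
\]
\end{Setting}

The term $\kappa s$ compensates for the curvature and makes the defect strictly positive. We have $u^s_t\in\Test$ and $R^s_t-\kappa s\in W^{1,2}(\X)$, and the maps $(s,t)\mapsto u^s_t\in D(\Delta)$ and $(s,t)\mapsto R^s_t-\kappa s\in W^{1,2}(\X)$ are measurable. For fixed $s$, the curve $t\mapsto u^s_t\in D(\Delta)$ is Lipschitz with derivative $-\h_sw_t$, so that
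\begin{equation}\label{eq:HJs}
\partial_tu^s_t+\tfrac12|\nabla u^s_t|^2=\kappa s-R^s_t.
\end{equation}

We recall why the $\phi_t$ are admissible in Theorem \ref{thm:first}. Integrating \eqref{eq:HL} against an optimal plan gives
\begin{equation}\label{eq:dual}
\int\phi_r\,\d\nu'-\int\phi_t\,\d\nu\leq\frac{W_2^2(\nu,\nu')}{2(r-t)}\qquad\forall\nu,\nu'\in\probt,\ 0\leq t<r\leq1.
\end{equation}
On the other hand $\phi_0=-\varphi$ and $\phi_1=\varphi^c$, whence
\begin{equation}\label{eq:opt}
\int\phi_1\,\d\mu_1-\int\phi_0\,\d\mu_0=\tfrac12W^2.
\end{equation}
Comparing \eqref{eq:opt} with \eqref{eq:dual} on $[0,t]$ and on $[t,1]$, we see that $\int\phi_t\,\d\mu_t-\int\phi_0\,\d\mu_0=\frac t2W^2$. For $t>0$ we have $t\phi_t=(-t\phi_0)^c$ and thus $(t\phi_t)^c\geq-t\phi_0$, so $t\phi_t$ is a Kantorovich potential from $\mu_t$ to $\mu_0$. As $-\phi_0=\varphi$, the function $\phi_t$ is a potential at time $t$ for every $t\in[0,1]$.

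The densities of the $\mu_t$ have $L^2$ norm at most $\sqrt C$. By \eqref{eq:first} and the density of $W^{1,2}(\X)$ in $L^2(\X)$, they depend continuously on $t$ in the weak topology of $L^2(\X)$. This allows us to use time dependent functions in \eqref{eq:first}.

\begin{Lemma}[Chain rule]\label{le:chain}
Let $t\mapsto g_t$ be Lipschitz in $L^2(\X)$ and bounded in $W^{1,2}(\X)$. Then $t\mapsto\int g_t\,\d\mu_t$ is Lipschitz and
\[
\ddt\int g_t\,\d\mu_t=\int\big(\partial_tg_t+\la\nabla g_t,\nabla\phi_t\ra\big)\,\d\mu_t\qquad\text{for a.e.\ }t.
\]
\end{Lemma}
\begin{proof}
Write
\[
\int g_r\,\d\mu_r-\int g_t\,\d\mu_t=\int(g_r-g_t)\,\d\mu_r+\int g_t\,\d(\mu_r-\mu_t).
\]
By \eqref{eq:good} and \eqref{eq:first}, both terms are bounded by a constant times $|r-t|$. If $t$ is a point of differentiability of $(g_t)$ in $L^2(\X)$, divide by $r-t$ and let $r\to t$, using the weak continuity of the densities in the first term and \eqref{eq:first} in the second.
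\end{proof}

\begin{Proposition}[The defect is a positive supersolution]\label{pro:R}
For a.e.\ $t$ and every $s\in(0,1]$ we have
\begin{equation}\label{eq:bounds}
|\nabla u^s_t|\leq\Lambda\quad\text{and}\quad s\leq R^s_t\leq M\qquad\mm\text{-a.e.}
\end{equation}
On any bounded set, $s\mapsto R^s_t$ is of class $C^1$ on $(0,1]$ with values in $L^1$, and
\begin{equation}\label{eq:super}
\int\zeta\,\partial_sR^s_t\,\d\mm\geq-\int\la\nabla\zeta,\nabla R^s_t\ra\,\d\mm
\end{equation}
for every non-negative $\zeta\in W^{1,2}\cap L^\infty(\X)$ with bounded support.
\end{Proposition}
\begin{proof}
The gradient bound follows from \eqref{eq:BE}, and $R^s_t\leq M$ from \eqref{eq:w}. Combining the two inequalities just cited with $e^x-1\leq xe^x$, we get
\[
\tfrac12|\nabla u^s_t|^2\leq\tfrac12\h_s(|\nabla\phi_t|^2)+\tfrac12\big(e^{2|K|s}-1\big)L^2\leq\h_sw_t+|K|\Lambda^2s,
\]
which means $R^s_t\geq s$. Since $\h_sw_t$ and $u^s_t$ are smooth in $s$ with values in $W^{1,2}(\X)$, the claimed $C^1$ regularity holds and
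\[
\partial_sR^s_t=\Delta\h_sw_t-\la\nabla u^s_t,\nabla\Delta u^s_t\ra+\kappa.
\]
Multiply by $\zeta$, integrate the first term by parts and apply \eqref{eq:bochner} to the second:
\[
\int\zeta\,\partial_sR^s_t\,\d\mm\geq-\int\la\nabla\zeta,\nabla R^s_t\ra\,\d\mm+\int\zeta\big(K|\nabla u^s_t|^2+\kappa\big)\,\d\mm.
\]
The last integral is non-negative because $\kappa\geq|K|\Lambda^2$.
\end{proof}

\subsection{The two estimates}

Fix $0<a<b<1$ and for $s\in(0,1]$ put
\begin{align*}
D(s)&:=\int_a^b\!\!\int\Big(\tfrac12|\nabla\phi_t-\nabla u^s_t|^2+R^s_t\Big)\,\d\mu_t\,\d t,\\
F(s)&:=\int_a^b\!\!\int\Big(|\Hess{u^s_t}|_\HS^2+\frac{|\nabla R^s_t|^2}{R^s_t}\Big)\,\d\mu_t\,\d t.
\end{align*}

\begin{Proposition}[First order estimate]\label{pro:D}
There is a constant $C'$ such that $D(s)\leq C's$ for every $s\in(0,1]$.
\end{Proposition}
\begin{proof}
By Lemma \ref{le:chain}, \eqref{eq:HJs} and \eqref{eq:speed}, for a.e.\ $t$ we have
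\begin{align*}
\ddt\int u^s_t\,\d\mu_t&=\int\Big(\kappa s-R^s_t-\tfrac12|\nabla u^s_t|^2+\la\nabla u^s_t,\nabla\phi_t\ra\Big)\,\d\mu_t\\
&=\kappa s+\tfrac12W^2-\int\Big(\tfrac12|\nabla\phi_t-\nabla u^s_t|^2+R^s_t\Big)\,\d\mu_t.
\end{align*}
Integrating over $[a,b]$ and using the symmetry of $\h_s$ we obtain
\begin{equation}\label{eq:D}
D(s)=(b-a)\big(\kappa s+\tfrac12W^2\big)+\int\phi_a\,\d(\h_s\mu_a)-\int\phi_b\,\d(\h_s\mu_b).
\end{equation}
Now apply \eqref{eq:dual} on $[0,a]$ and on $[b,1]$, followed by \eqref{eq:EVI}:
\begin{align*}
\int\phi_a\,\d(\h_s\mu_a)-\int\phi_0\,\d\mu_0&\leq\frac{W_2^2(\h_s\mu_a,\mu_0)}{2a}\leq\frac a2W^2+\frac{C(\mu_a,\mu_0)}{2a}\,s,\\
\int\phi_1\,\d\mu_1-\int\phi_b\,\d(\h_s\mu_b)&\leq\frac{W_2^2(\h_s\mu_b,\mu_1)}{2(1-b)}\leq\frac{1-b}2W^2+\frac{C(\mu_b,\mu_1)}{2(1-b)}\,s.
\end{align*}
When these are inserted in \eqref{eq:D}, the terms not containing $s$ cancel by \eqref{eq:opt}.
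\end{proof}

\begin{Proposition}[Second order estimate]\label{pro:F}
We have $\int_0^1F(s)\,\d s<\infty$.
\end{Proposition}
\begin{proof}
Let $\chi:\X\to[0,1]$ be Lipschitz, boundedly supported and equal to $1$ on $B$ (if $\X$ is compact, take $\chi\equiv1$). Then $\mu_t\leq C\chi^2\mm$. By Tonelli's theorem it is enough to bound, uniformly for a.e.\ $t$, the integrals of $|\Hess{u^s_t}|^2_\HS$ and of $\chi^2|\nabla R^s_t|^2/R^s_t$ with respect to $\d\mm\,\d s$.

For the Hessian, \eqref{eq:hess}, \eqref{eq:dissipation} and the fact that $\h_s$ decreases the Dirichlet energy give
\[
\int_0^1\!\!\int|\Hess{u^s_t}|_\HS^2\,\d\mm\,\d s\leq\big(\tfrac12+|K|\big)\int|\nabla\phi_t|^2\,\d\mm\leq\big(\tfrac12+|K|\big)L^2\,\mm(\supp(\varphi)).
\]
For the defect, write $R=R^s_t$. Thanks to \eqref{eq:bounds} we may differentiate $\int\chi^2R^{1/2}\,\d\mm$ in $s$ under the integral sign and take $\zeta:=\chi^2R^{-1/2}$ in \eqref{eq:super}. With Young's inequality this yields
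\begin{align*}
\frac{\d}{\d s}\int2\chi^2R^{1/2}\,\d\mm=\int\zeta\,\partial_sR\,\d\mm&\geq\int\Big(\frac{\chi^2|\nabla R|^2}{2R^{3/2}}-\frac{2\chi|\nabla\chi||\nabla R|}{R^{1/2}}\Big)\,\d\mm\\
&\geq\int\Big(\frac{\chi^2|\nabla R|^2}{4R^{3/2}}-4|\nabla\chi|^2R^{1/2}\Big)\,\d\mm.
\end{align*}
Integrate over $s\in[\sigma,1]$, use $0<R\leq M$ and let $\sigma\downarrow0$ to conclude that
\[
\int_0^1\!\!\int\chi^2\frac{|\nabla R|^2}{R}\,\d\mm\,\d s\leq\sqrt M\int_0^1\!\!\int\chi^2\frac{|\nabla R|^2}{R^{3/2}}\,\d\mm\,\d s\leq8M\int\big(\chi^2+2|\nabla\chi|^2\big)\,\d\mm.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

We first check that the right hand side of \eqref{eq:second} is continuous.

\begin{Lemma}\label{le:cont}
For every $A\in L^2((T^*)^{\otimes2}\X)$ the function $t\mapsto\int A(\nabla\phi_t,\nabla\phi_t)\,\d\mu_t$ is continuous on $[0,1]$.
\end{Lemma}
\begin{proof}
Fix $t\in[0,1]$. By Theorem \ref{thm:first} with $g=\phi_t$, the function $r\mapsto\int\la\nabla\phi_t,\nabla\phi_r\ra\,\d\mu_r$ is continuous. Together with \eqref{eq:speed} and the weak continuity of the densities, this shows that
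\[
\int|\nabla\phi_r-\nabla\phi_t|^2\,\d\mu_r=W^2-2\int\la\nabla\phi_t,\nabla\phi_r\ra\,\d\mu_r+\int|\nabla\phi_t|^2\,\d\mu_r\ \longrightarrow\ 0\qquad\text{as }r\to t.
\]
Therefore
\[
\int\big|A(\nabla\phi_r,\nabla\phi_r)-A(\nabla\phi_t,\nabla\phi_t)\big|\,\d\mu_r\leq2L\sqrt C\,\|A\|_{L^2}\,\big\||\nabla\phi_r-\nabla\phi_t|\big\|_{L^2(\mu_r)}\ \longrightarrow\ 0.
\]
Since $A(\nabla\phi_t,\nabla\phi_t)\in L^2(\X)$, its integral with respect to $\mu_r$ converges to its integral with respect to $\mu_t$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:first} we may use the potentials of Setting \ref{set}. The function $I(t):=\int f\,\d\mu_t$ is in $C^1([0,1])$, with $I'(t)=\int\la\nabla f,\nabla\phi_t\ra\,\d\mu_t$. It suffices to show that
\begin{equation}\label{eq:goal}
\int\la\nabla f,\nabla\phi_b\ra\,\d\mu_b-\int\la\nabla f,\nabla\phi_a\ra\,\d\mu_a=\int_a^b\!\!\int\Hess f(\nabla\phi_t,\nabla\phi_t)\,\d\mu_t\,\d t
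\end{equation}
for $0<a<b<1$. Indeed, by continuity \eqref{eq:goal} then holds for $0\leq a<b\leq1$, and Lemma \ref{le:cont} gives $I'\in C^1([0,1])$ and \eqref{eq:second}. As $\mu_t\leq C\mm$ and $|\nabla\phi_t|\leq L$, both sides of \eqref{eq:goal} are continuous in $f\in W^{2,2}(\X)$. Hence we may assume that $f\in\Test$.

Fix $s\in(0,1]$ and let $g_t:=\la\nabla f,\nabla u^s_t\ra$. This curve is Lipschitz in $L^2(\X)$, because $|\nabla f|\in L^\infty(\X)$ and $t\mapsto u^s_t\in D(\Delta)$ is Lipschitz. It is bounded in $W^{1,2}(\X)$ by \eqref{eq:leibniz}, \eqref{eq:hess} and \eqref{eq:BE}. From \eqref{eq:HJs} and \eqref{eq:leibniz} we get
\begin{align*}
\partial_tg_t&=-\Hess{u^s_t}(\nabla f,\nabla u^s_t)-\la\nabla f,\nabla R^s_t\ra,\\
\la\nabla g_t,\nabla\phi_t\ra&=\Hess f(\nabla u^s_t,\nabla\phi_t)+\Hess{u^s_t}(\nabla f,\nabla\phi_t).
\end{align*}
Lemma \ref{le:chain} thus gives
\begin{equation}\label{eq:approx}
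\int\la\nabla f,\nabla u^s_b\ra\,\d\mu_b-\int\la\nabla f,\nabla u^s_a\ra\,\d\mu_a=\int_a^b\!\!\int\Hess f(\nabla u^s_t,\nabla\phi_t)\,\d\mu_t\,\d t+E(s),
\end{equation}
where
\[
E(s):=\int_a^b\!\!\int\Big(\Hess{u^s_t}(\nabla f,\nabla\phi_t-\nabla u^s_t)-\la\nabla f,\nabla R^s_t\ra\Big)\,\d\mu_t\,\d t.
\]
As $s\downarrow0$, the left hand side of \eqref{eq:approx} converges to that of \eqref{eq:goal}, since $u^s_t\to\phi_t$ in $W^{1,2}(\X)$ for $t=a,b$. The double integral in \eqref{eq:approx} converges to the one in \eqref{eq:goal}, since their difference is at most $L\|\Hess f\|_{L^2}\sqrt{2CD(s)}$. Finally, by Cauchy-Schwarz and Proposition \ref{pro:D},
\begin{align*}
|E(s)|&\leq\||\nabla f|\|_{L^\infty}\int_a^b\!\!\int\Big(|\Hess{u^s_t}|_\HS\,|\nabla\phi_t-\nabla u^s_t|+\frac{|\nabla R^s_t|}{\sqrt{R^s_t}}\sqrt{R^s_t}\Big)\,\d\mu_t\,\d t\\
&\leq\||\nabla f|\|_{L^\infty}\sqrt{2D(s)F(s)}\ \leq\ \||\nabla f|\|_{L^\infty}\sqrt{2C'sF(s)}.
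\end{align*}
By Proposition \ref{pro:F} there is a sequence $s_n\downarrow0$ with $s_nF(s_n)\to0$. Letting $s\downarrow0$ along this sequence in \eqref{eq:approx} proves \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGMR15} L.~Ambrosio, N.~Gigli, A.~Mondino, T.~Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015), 4661--4701.

\bibitem{AGS14a} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014), 289--391.

\bibitem{AGS14b} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

\bibitem{AGS15} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Bakry-\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. 43 (2015), 339--404.

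\bibitem{AT14} L.~Ambrosio, D.~Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE 7 (2014), 1179--1234.

\bibitem{BGL15} D.~Bakry, I.~Gentil, M.~Ledoux, \emph{On Harnack inequalities and optimal transportation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 705--727.

\bibitem{EG01} L.~C.~Evans, D.~Gomes, \emph{Effective Hamiltonians and averaging for Hamiltonian dynamics I}, Arch. Ration. Mech. Anal. 157 (2001), 1--33.

\bibitem{Gigli13} N.~Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.

\bibitem{Gigli18} N.~Gigli, \emph{Nonsmooth differential geometry -- an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018), no.~1196.

\bibitem{GigliNotes} N.~Gigli, \emph{Lecture notes on differential calculus on $\RCD$ spaces}, Publ. Res. Inst. Math. Sci. 54 (2018), 855--918.

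\bibitem{GT17} N.~Gigli, L.~Tamanini, \emph{Second order differentiation formula on compact $\RCD^*(K,N)$ spaces}, arXiv:1701.03932.

\bibitem{GT21} N.~Gigli, L.~Tamanini, \emph{Second order differentiation formula on $\RCD^*(K,N)$ spaces}, J. Eur. Math. Soc. 23 (2021), 1727--1795.

\bibitem{Han18} B.-X.~Han, \emph{Characterizations of monotonicity of vector fields on metric measure spaces}, Calc. Var. Partial Differential Equations 57 (2018), Paper No.~113.

\bibitem{Ketterer15} C.~Ketterer, \emph{Obata's rigidity theorem for metric measure spaces}, Anal. Geom. Metr. Spaces 3 (2015), 278--295.

\bibitem{Kuwada10} K.~Kuwada, \emph{Duality on gradient estimates and Wasserstein controls}, J. Funct. Anal. 258 (2010), 3758--3774.

\bibitem{Moser64} J.~Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{OAI26} OpenAI, \emph{Weak Hessian bounds along every geodesic in RCD spaces}, preprint (2026), \texttt{github.com/openai/math}.

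\bibitem{Rajala12} T.~Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. 263 (2012), 896--924.

\bibitem{RS14} T.~Rajala, K.-T.~Sturm, \emph{Non-branching geodesics and optimal maps in strong ${\sf CD}(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations 50 (2014), 831--846.

\bibitem{Savare14} G.~Savar\'e, \emph{Self-improvement of the Bakry-\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014), 1641--1661.

\end{thebibliography}

\end{document}
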